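\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thmi}{Theorem}
\newtheorem{cori}{Corollary}
\newtheorem{quesi}{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Corr}{\mathrm{Corr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Chow groups of isotropic Grassmannians of tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \emph{Mathematics Subject Classification:} 14C15, 14C25, 14M15}
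\thanks{\emph{Key words and phrases:} Chow groups, Grassmannians, homogeneous
vector bundles, alternating forms, generically defined cycles, coniveau.}

\begin{abstract}
Given a tensor $f$ of any symmetry type on a vector space $V$, let $Z_k(f)$ be
the scheme of $k$-dimensional subspaces on which $f$ vanishes. For $l\geq1$, we
show that the rational Chow group of $l$-cycles of $Z_k(f)$ injects into that of
the Grassmannian whenever the numerical condition for $Z_{k+l}(f)$ to be Fano is
satisfied, apart from some cases involving exactly one bilinear form. The base
field is arbitrary, and $Z_k(f)$ may be singular or of excess dimension. This
extends the theorem of Esnault--Levine--Viehweg from projective spaces to
Grassmannians and from symmetric forms to all Schur functors. For alternating
forms we get a longer range. The main input is a description of the
correspondences defined over the whole space of tensors.
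\end{abstract}

\maketitle

\section{Introduction}

\subsection{Chow groups of varieties of small degree}
The Bloch--Beilinson conjectures predict that a subvariety of $\PP^n$ defined by
equations of small degree has the same rational Chow groups as $\PP^n$ in small
dimension. Paranjape \cite{Par} proved a first general result of this kind, and
Esnault, Levine and Viehweg \cite{ELV} obtained an explicit range, valid for
singular subschemes as well. Otwinowska \cite{Otw} improved it for smooth
hypersurfaces.

Debarre and Manivel \cite[\S 6]{DM} took up the same problem for the scheme
$F_r(X)$ of $r$-planes on a subscheme $X\subset\PP^n$ defined by equations of
degrees $d_1,\ldots,d_e$. They treated cycles of dimension $0$ and~$1$, and
conjectured that $\CH_l(F_r(X))$ agrees with the Chow group of the Grassmannian
when
\begin{equation}\label{E:DM}
n\ \geq\ \sum_i\binom{d_i+l+r}{l+r+1}.
\end{equation}
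This inequality says that the adjunction formula gives an ample anticanonical
class on $F_{r+l}(X)$. In that form it makes sense for tensors which are not
symmetric.

\subsection{Isotropic Grassmannians of tensors}
Let $V$ be a vector space of dimension $N$ over a field $K$, and let
$S=\bigoplus S_\lambda$ be a non-zero finite direct sum of Schur functors. For
$f\in S(V^\vee)$, we set
$$Z_k(f):=\{U\in\Gr(k,V)\ :\ f|_U=0\}.$$
This is the zero scheme of a section of the homogeneous bundle $S(U^\vee)$.
Symmetric powers give the schemes $F_{k-1}(X)$. Exterior powers give, for
instance, the Pl\"ucker hyperplane sections and the Debarre--Voisin fourfolds
\cite{DV}. We put
$$s(a):=\dim S(K^a),\qquad c(a):=s(a+1)-s(a),\qquad
\iota(a):=\frac1a\sum_\lambda|\lambda|\dim S_\lambda(K^a).$$
On $\Gr(a,V)$, the determinant of $S(U^\vee)$ is $\mathcal O(\iota(a))$. So if
$Z_a(f)$ is smooth of the expected dimension, its anticanonical bundle is
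$\mathcal O(N-\iota(a))$.

\begin{quesi}\label{Q}
Assume that $N>\iota(k+l)$. Does $\CH_l(Z_k(f))$ inject into $\CH_l(\Gr(k,V))$
for every $f$, whatever the symmetry type $S$\,?
\end{quesi}

A smooth quadric surface, with $k=l=1$, shows that a single bilinear form has to
be set aside. We therefore assume throughout that
\begin{equation}\tag{H}\label{H}
|\lambda|\geq2\ \text{ for all summands},\qquad\text{and}\qquad
s(2)\geq2s(1)+2\ \text{ if some }|\lambda|=2.
\end{equation}
The second condition is automatic unless there is exactly one summand of
degree~$2$ and all other summands have at least three rows. Under this
assumption we answer Question~\ref{Q} for all $l\geq 1$.

\begin{thmi}\label{T:Fano}
Let $k,l\geq1$ satisfy $k+l\leq N$ and $N>\iota(k+l)$. Then, for every
$f\in S(V^\vee)$, the push-forward
$$\CH_l(Z_k(f))\longrightarrow\CH_l(\Gr(k,V))$$
is injective. It is bijective if the scheme $Z_{k+l}(f)$ is not empty.
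\end{thmi}

The range becomes longer when the tensor is far from symmetric. Let $\rho$ be
the smallest number of rows of a partition occurring in $S$.

\begin{thmi}\label{T:rows}
Let $f\in S(V^\vee)$.
\begin{enumerate}[(i)]
\item Let $k\geq1$, $l\geq0$ and $M:=k+\lfloor l/\rho\rfloor$. If
$N>\max(M,c(M))$, then the push-forward $\CH_l(Z_k(f))\to\CH_l(\Gr(k,V))$ is
injective.
\item If $N>\max(m,c(m))$, then $Z_m(f)$ is not empty.
\end{enumerate}
\end{thmi}

For a system of $e$ alternating forms of degree $d\geq3$, the main inequalities
in Theorems \ref{T:Fano} and~\ref{T:rows}(i) read, respectively,
$$N>e\binom{k+l-1}{d-1}\qquad\text{and}\qquad
N>e\binom{k+\lfloor l/d\rfloor}{d-1}.$$
For a sum of symmetric powers one has $c=\iota$, and the two theorems specialize
to bijectivity in the range \eqref{E:DM}, the case of one quadric excepted.

In the smooth case we deduce a coniveau estimate and a weak Lefschetz theorem
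for Chow groups. Note that $S(U^\vee)$ is in general not ample.

\begin{cori}\label{C:smooth}
Let $K=\C$, and let $k,l$ be as in Theorem~\ref{T:Fano} or
Theorem~\ref{T:rows}(i). Assume that $Z:=Z_k(f)$ is smooth and not empty. Then
every class in $H^*(Z,\Q)$ is the sum of an algebraic class and a class
supported in codimension $l+1$. In particular $H^{p,q}(Z)=0$ for $p\neq q$ and
$q\leq l$. If moreover $Z_{k+l}(f)$ is not empty, then the restriction
$\CH^i(\Gr(k,V))\to\CH^i(Z)$ is bijective for $i\leq l$.
\end{cori}

\subsection{Method and limitations}
We work over the space of all tensors, following Voisin's method of spreading
out cycles \cite{Voi}. The fiber square of the universal family is stratified by
vector bundles, which gives generators for its Chow groups; this is the
stratified projective bundle argument of \cite[\S 5]{FLV}. We write the
generators in terms of operators which raise or lower $k$, as in the convolution
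algebras of \cite{CG}. It follows that a correspondence of degree zero acts by
one and the same scalar on all cycles killed by the lowering operators, on all
fibers. That scalar is a Schubert number, which we compute by localization.

Our ranges fall short of those predicted by Hodge theory. Already for
hypersurfaces, the predicted bound on $N$ is linear in $l$, and it remains open.
For $S=\bigwedge^k$, where $Z_k(f)$ is a Pl\"ucker hyperplane section, Laterveer
\cite{Lat2} has obtained a range linear in $N$ in the smooth case, also by
spreading out. This is the closest earlier work for non-symmetric tensors, and
we do not settle the conjecture made there.

\subsection{Organization of the paper}
Section~\ref{S:corr} describes the correspondences between the universal
families. Section~\ref{S:Schur} contains the facts on Schur functors that we
need. The main technical statement, Theorem~\ref{T:prim}, is proved in
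Section~\ref{S:prim}, where we also deduce the results above.

\subsection{Notation and conventions}
Chow groups have rational coefficients. The top Chern class of a vector bundle
$\mathcal E$ is written $e(\mathcal E)$; it is $1$ if $\mathcal E=0$. We write
$G_a:=\Gr(a,V)$, and $F_{a,b}$ for the variety of flags $W\subset U$ in $V$ of
dimensions $a\leq b$. A tautological bundle is denoted by the same letter as the
corresponding subspace.

Schur functors are those of \cite{ABW}, indexed so that $S_{(d)}=\Sym^d$. Their
characters do not depend on $K$. Given a basis of $V$, restriction of tensors to
a coordinate subspace is the projection of $S(V^\vee)$ onto the weight spaces
involving only those coordinates. Note that $s(a)>0$ if and only if $a\geq\rho$.

\section{Generalities on relative correspondences}\label{S:corr}

\subsection{The universal families}
Let $B$ be the affine space $S(V^\vee)$. We set
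\begin{align*}
\ZZ_a&:=\{(U,f)\in G_a\times B\ :\ f|_U=0\},\\
\ZZ_{a,b}&:=\{(W\subset U,f)\in F_{a,b}\times B\ :\ f|_U=0\}.
\end{align*}
These are vector bundles over $G_a$ and $F_{a,b}$, hence smooth, and they are
projective over $B=\ZZ_0$. There are two projections
$$\ZZ_a\xleftarrow{\ p\ }\ZZ_{a,b}\xrightarrow{\ q\ }\ZZ_b.$$
The map $q$ is a Grassmann bundle of relative dimension $a(b-a)$. The map $p$
factors through the pull-back of $\ZZ_a$ to $F_{a,b}$, in which $\ZZ_{a,b}$ is a
subbundle with quotient
$$\KK_{a,b}:=\ker\big(S(U^\vee)\to S(W^\vee)\big).$$

\subsection{Raising and lowering operators}
For smooth varieties $X,Y$ that are projective over $B$, let
$\Corr(X,Y):=\CH_*(X\times_BY)$. Refined Gysin maps \cite[Chapters 6 and 8]{Ful}
define an associative composition of such correspondences, with the diagonals as
identities \cite[\S 2]{CH}. A $B$-morphism $g$ gives correspondences $g_*$ and
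$g^*$, and a class in $\CH^*(X)$ gives a self-correspondence of~$X$.

By composition, $\Corr(X,Y)$ acts in two ways. It maps $\Corr(B,X)=\CH_*(X)$ to
$\CH_*(Y)$. For $f\in B(K)$, it also maps $\Corr(\{f\},X)=\CH_*(X_f)$ to
$\CH_*(Y_f)$, however singular the fibers are. In both cases $g_*$ is proper
push-forward, $g^*$ is flat pull-back if $g$ is smooth, and Chern classes act by
cap product. A correspondence of dimension $\dim X$ preserves the dimension of
cycles.

\begin{defn}[Primitive cycles]
For $\alpha\in\CH^*(F_{a,b})$, the associated \emph{lowering} and \emph{raising}
operators are
$$D_\alpha:=p_*\circ\alpha\circ q^*\in\Corr(\ZZ_b,\ZZ_a),\qquad
R_\alpha:=q_*\circ\alpha\circ p^*\in\Corr(\ZZ_a,\ZZ_b).$$
A cycle class $y$ on $\ZZ_j$, or on $Z_j(f)$, is \emph{primitive} if
$D_\alpha y=0$ for all $0\leq i<j$ and all $\alpha\in\CH^*(F_{i,j})$.
\end{defn}

Let $I_j\subset\Corr(\ZZ_j,\ZZ_j)$ be the span of the $R_\beta\circ D_\alpha$,
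where $i<j$ and $\alpha,\beta\in\CH^*(F_{i,j})$. Its elements kill primitive
cycles. To describe it geometrically, put
$$P_i:=F_{i,j}\times_{G_i}F_{i,j}=\{(W\supset W_0\subset W')\},\qquad
\cP_i:=\ZZ_{i,j}\times_{\ZZ_i}\ZZ_{i,j}.$$
Inside the smooth variety $P_i\times_{G_i}\ZZ_i$, the scheme $\cP_i$ is cut out
by the section $(f|_W,f|_{W'})$ of $\KK\oplus\KK'$, where $\KK$ and $\KK'$ are
the two pull-backs of $\KK_{i,j}$. The correspondence $p^*\circ p_*$ is the
localized top Chern class of this section \cite[\S 14.1]{Ful}, which we denote
by $[\cP_i]^{\rm vir}$. Since $F_{i,j}\to G_i$ is a Grassmann bundle,
$\CH^*(P_i)$ is spanned by products of classes from the two factors. Hence $I_j$
is spanned by the push-forwards to $\ZZ_j\times_B\ZZ_j$ of the classes
\begin{equation}\label{E:gen}
\theta\cap[\cP_i]^{\rm vir},\qquad i<j,\quad\theta\in\CH^*(P_i).
\end{equation}

\subsection{Self-correspondences of degree zero}

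\begin{prop}\label{P:scalar}
Let $\Gamma\in\Corr(\ZZ_j,\ZZ_j)$ be of dimension $\dim\ZZ_j$. Then there is
$\kappa\in\Q$ such that $\Gamma-\kappa\Delta\in I_j$. In particular,
$\Gamma y=\kappa y$ for every primitive cycle $y$ on $\ZZ_j$ or on any $Z_j(f)$.
\end{prop}

\begin{proof}
Let $\Sigma_i\subset\ZZ_j\times_B\ZZ_j$ be the locus where $\dim W\cap W'=i$.
The union $\Sigma_{\geq i}$ of the $\Sigma_{i'}$ with $i'\geq i$ is closed, and
$\Sigma_j$ is the diagonal. Let $O_i\subset P_i$ be the open subset where
$W\cap W'=W_0$. Choosing a basis adapted to $W$ and $W'$, we see that
$$S(V^\vee)\longrightarrow S(W^\vee)\oplus S(W'^\vee)$$
has rank $2s(j)-s(i)$ at every point of $O_i$. Thus $\Sigma_i$ is a vector
bundle over $O_i$, and every class on $\Sigma_i$ has the form
$\theta\cap[\Sigma_i]$ with $\theta\in\CH^*(P_i)$.

The image of $\cP_i$ is contained in $\Sigma_{\geq i}$, and the preimage of
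$\Sigma_i$ is the vector bundle just described. Its codimension in
$O_i\times_{G_i}\ZZ_i$ is $2s(j)-2s(i)$, which is the rank of $\KK\oplus\KK'$.
Therefore the push-forward of \eqref{E:gen} to $\Sigma_{\geq i}$ restricts to
$\theta\cap[\Sigma_i]$ on $\Sigma_i$. By the localization sequence, a class
supported on $\Sigma_{\geq i}$, with $i<j$, is congruent modulo $I_j$ to a class
of the same dimension supported on $\Sigma_{\geq i+1}$. So $\Gamma$ is congruent
to a class on the diagonal, which for dimension reasons is a multiple
of~$\Delta$.
\end{proof}

The next proposition reduces our problem to primitive cycles.

\begin{prop}\label{P:reduction}
Fix $k$, $l$ and $f$. Assume that, for $1\leq j\leq k$, every primitive cycle on
$Z_j(f)$ of dimension at most $l+j(k-j)$ is zero. Then
$\CH_l(Z_k(f))\to\CH_l(G_k)$ is injective.
\end{prop}

\begin{proof}
Let $z$ be in the kernel. We show by induction on $j$ that $D_\alpha z=0$ for
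all homogeneous $\alpha\in\CH^*(F_{j,k})$. For $j=0$, the class $D_\alpha z$ is
the degree of $\alpha\cap z$. This can be computed on $G_k$, so it vanishes.

Let $j\geq1$ and $y:=D_\alpha z$. Take $i<j$ and $\alpha'\in\CH^*(F_{i,j})$, and
let $\pi$ be the projection to $F_{i,k}$ from the variety of flags of type
$(i,j,k)$. Flat base change and the projection formula for the Grassmann bundle
$\pi$ give
$$D_{\alpha'}y=D_{\pi_*(\alpha'\alpha)}z,$$
which is zero by induction. So $y$ is primitive. Its dimension is at most
$l+j(k-j)$, hence $y=0$. Taking $j=k$ and $\alpha=1$, we get $z=0$.
\end{proof}

\section{Schur bundles on Grassmannians}\label{S:Schur}

In this section the base field is $\C$.

\subsection{Non-vanishing of top Chern classes}
The following dimension count goes back to Hochster and Laksov \cite{HL} for
symmetric powers; see also \cite[\S 2]{DM} and \cite{Tev}.

\begin{lem}\label{L:Euler}
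Let $T$ be a finite direct sum of Schur functors of positive degree, with
$t(i):=\dim T(\C^i)$, and let $E$ be a vector space of dimension $N'\geq m$.
Assume that
$$t(i)\leq i(N'-2m+i)\qquad\text{for all }1\leq i\leq m\text{ with }t(i)>0.$$
Then $\epsilon:=m(N'-m)-t(m)$ is non-negative, and
$$\int_{\Gr(m,E)}h^\epsilon\,e(T(Q^\vee))>0,$$
where $Q$ is the tautological subbundle and $h$ is the Pl\"ucker class.
\end{lem}

\begin{proof}
It suffices to find $g\in T(E^\vee)$ whose associated section vanishes at some
point with surjective differential. Indeed, the incidence variety
$\{(Q,g):g|_Q=0\}$, which is irreducible, then dominates $T(E^\vee)$. So a
general section has a non-empty zero locus of dimension $\epsilon$, and the
integral is its degree.

Fix a decomposition $E=Q\oplus C$ with $\dim Q=m$. The part of $T(E)$ of degree
one in $C$ has the form $T'(Q)\otimes C$. For $u\in Q^\vee$, $v\in C$ and
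$\tau\in T(Q)$, the element $u\otimes v\in\mathfrak{gl}(E)$ sends $\tau$ to
$(u\cdot\tau)\otimes v$, where $u\cdot\tau\in T'(Q)$ is bilinear in $u$
and~$\tau$. Call \emph{rank} of $\tau$ the rank of the linear map
$u\mapsto u\cdot\tau$.

If $\tau$ has rank $i$, then $\tau\in T(Q_0)$ for some $i$-dimensional subspace
$Q_0\subset Q$. To see this, choose dual bases $(u_a)$ and $(w_a)$ of $Q^\vee$
and $Q$ such that $u_a\cdot\tau=0$ for $a>i$. By functoriality,
$u_a\otimes w_a\in\mathfrak{gl}(Q)$ kills $\tau$ for $a>i$, which means that
$\tau$ has degree zero in $w_a$. Consequently, non-zero tensors of rank $i$
exist only if $t(i)>0$, and their classes in $\PP(T(Q))$ form a set of dimension
at most
$$i(m-i)+t(i)-1<i(N'-m).$$

Now take $g\in(T'(Q)\otimes C)^\vee\subset T(E^\vee)$. The associated section
vanishes at $Q$, and its differential $\Hom(Q,C)\to T(Q)^\vee$ sends
$u\otimes v$ to $\tau\mapsto g((u\cdot\tau)\otimes v)$. For $\tau$ of rank $i$,
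the condition that the image be orthogonal to $\tau$ has codimension $i(N'-m)$
on $g$. So for general $g$ the differential is surjective.
\end{proof}

\subsection{Growth of the dimension function}
Put $\delta(b):=c(b+1)-c(b)$. Counting weights with multiplicity, we have the
following descriptions:
\begin{itemize}
\item $c(a)$ is the number of weights of $S(\C^{a+1})$ with non-zero last
coordinate;
\item $\delta(b)$ is the number of weights of $S(\C^{b+2})$ whose last two
coordinates are non-zero;
\item $\iota(a)$ is the sum, over the weights of $S(\C^a)$, of any fixed
coordinate.
\end{itemize}
In particular $\delta$ is non-negative and non-decreasing, and
\begin{equation}\label{E:iota}
c(a)\leq\iota(a+1),\qquad \iota(a+1)-\iota(a)\geq\delta(a-1)\qquad(a\geq1).
\end{equation}

\begin{lem}\label{L:growth}
If $s(1)>0$, then $\delta(b)\geq2$ for all $b\geq0$. In general, if $s(a)>0$,
then $\delta(b)\geq2$ for all $b\geq a$, and $s(a)\leq a(c(a)-a+1)$.
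\end{lem}

\begin{proof}
Suppose first that $\delta(0)=s(2)-2s(1)\geq2$. Then $\delta\geq2$ everywhere,
and $s(a)=\sum_{b<a}c(b)\leq a(c(a)-a-1)$. By \eqref{H}, this covers the case
where $S$ has a summand of degree $2$. It also covers the case of a summand
$\Sym^d$ with $d\geq3$, which contributes $d-1$ to $\delta(0)$.

In the remaining case, $\rho\geq2$ and all summands have degree at least $3$.
Let $S_\lambda$ be a summand with $\rho$ rows, and let $r:=\max(\rho,3)$. Since
$\rho\leq r\leq|\lambda|$, some partition with exactly $r$ parts is dominated by
$\lambda$. For $a\geq\rho$, this partition and its permutations are weights of
$S_\lambda(\C^{a+1})$. Counting their supports gives
$$\delta(a-1)\geq\binom{a-1}{r-2}\geq a-1.$$
For the last inequality, note that either $(a,r)=(2,3)$ or $3\leq r\leq a$.
Hence, for $a\geq\rho$, we have $\delta(b)\geq b\geq2$ when $b\geq a$, and
$c(b)\leq c(a)-(a-1)$ when $b<a$. The lemma follows.
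\end{proof}

\section{Primitive cycles}\label{S:prim}

\subsection{Statement of the main result}

\begin{defn}
An integer $j\geq1$ is \emph{essential} if, for all $0\leq i<j$, the class
$e(\KK_{i,j})$ restricts to zero on the fibers $\Gr(i,j)$ of $F_{i,j}\to G_j$.
\end{defn}

This does not depend on $K$. The condition for $i=0$ says that $s(j)>0$.

\begin{thm}\label{T:prim}
Let $S$ be a finite direct sum of Schur functors of degree at least $2$, not
necessarily satisfying \eqref{H}. Let $j\geq1$, and let $y\in\CH_a(Z_j(f))$ be
primitive. Then $y=0$ in each of the following cases:
\begin{enumerate}[(i)]
\item $j$ is not essential;
\item $a<jm$ for some integer $1\leq m\leq N-j$ such that
\begin{equation}\label{E:star}
s(j+i)-s(j)\leq i(N-2m+i)\qquad\text{for all }1\leq i\leq m.
\end{equation}
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem~\ref{T:prim}(i)}
We show that $\Delta\in I_j$. By assumption, there are $i<j$ and a homogeneous
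class $\theta\in\CH^*(F_{i,j})$ such that $\theta\cdot e(\KK_{i,j})$ restricts
to a $0$-cycle of degree $1$ on the fibers $\Gr(i,j)$.

On $P_i$, the natural map $W/W_0\to V/W'$ is a regular section of
$\mathcal H:=\Hom(W/W_0,V/W')$, whose zero scheme is the diagonal $F_{i,j}$.
Over this diagonal $\KK=\KK'$, and the section defining $\cP_i$ becomes
$(\sigma,\sigma)$, where $\sigma$ is the regular section defining $\ZZ_{i,j}$.
Localized top Chern classes commute with Gysin maps. So
$e(\mathcal H)\cap[\cP_i]^{\rm vir}$ is the class
$e(\KK_{i,j})\cap[\ZZ_{i,j}]$, pushed forward along the diagonal embedding
$\ZZ_{i,j}\subset\cP_i$. It follows that
$\theta\,e(\mathcal H)\cap[\cP_i]^{\rm vir}$ pushes forward to $\Delta$ in
$\ZZ_j\times_B\ZZ_j$. Hence $\Delta\in I_j$, and $y=\Delta y=0$.\qed

\subsection{Proof of Theorem~\ref{T:prim}(ii)}
By (i), we may assume that $j$ is essential. We compute the scalar of
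Proposition~\ref{P:scalar} for a correspondence which factors through
$\ZZ_{j+m}$.

\smallskip\noindent\emph{Step 1: the residual functor.}
Over $\C$, and for $\dim W=j$, the space $S(W^\vee\oplus Q^\vee)$ is a sum of
Schur functors in $Q^\vee$. The multiplicity of $Q^\vee$ is at least $j$.
Indeed, since $s(j)>0$, some summand $S_\lambda$ has at most $j$ rows. Let $\nu$
be obtained from $\lambda$ by removing a box from the last row. By the branching
rule, the multiplicity is at least $\dim S_\nu(\C^j)$. This is $1$ if $j=1$. If
$j\geq2$, then $\nu_1>\nu_j$, so $S_\nu(\C^j)$ is a non-trivial representation
of $\mathrm{SL}_j$ and has dimension at least $j$. We can thus write
\begin{equation}\label{E:T}
S(W^\vee\oplus Q^\vee)\simeq S(W^\vee)\oplus(Q^\vee)^{\oplus j}\oplus T(Q^\vee),
\end{equation}
where $T$ is a sum of Schur functors of positive degree with
$t(i)=s(j+i)-s(j)-ji$. By \eqref{E:star}, Lemma~\ref{L:Euler} applies to $T$
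with $N'=N-j$. In particular
$$\epsilon=m(N-j-m)+jm-s(j+m)+s(j)\geq0.$$

\smallskip\noindent\emph{Step 2: the correspondence.}
We return to the field $K$. Consider the projections
$\ZZ_j\xleftarrow{p}\ZZ_{j,j+m}\xrightarrow{q}\ZZ_{j+m}$, let $h$ be the
Pl\"ucker class of $G_{j+m}$, and set
$$\Gamma:=p_*\circ q^*\circ h^\epsilon\circ q_*\circ p^*\ \in\ \Corr(\ZZ_j,\ZZ_j).$$
The operator $p^*$ raises dimensions by $m(N-j-m)-s(j+m)+s(j)$, and $q^*$ raises
them by $jm$. The sum of these numbers is $\epsilon$, so $\Gamma$ has dimension
$\dim\ZZ_j$. Let $\kappa$ be given by Proposition~\ref{P:scalar}. Then
$$\kappa y=p_*q^*x,\qquad\text{where}\quad
x:=h^\epsilon\cap q_*p^*y\in\CH_{a-jm}(Z_{j+m}(f)).$$
Since $a<jm$, we have $x=0$. It remains to prove that $\kappa\neq0$.

\smallskip\noindent\emph{Step 3: a test cycle.}
By homotopy invariance, we identify $\CH^*(\ZZ_b)$ with $\CH^*(G_b)$, and
$\CH^*(\ZZ_{b,b'})$ with $\CH^*(F_{b,b'})$. Then $p^*$, $q^*$ and $q_*$ become
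the corresponding operations for flag varieties. The operator $p_*$ becomes
multiplication by $e(\KK_{b,b'})$ followed by push-forward.

Let $\varphi\in\CH^*(\ZZ_j)$ correspond to the class of a point $W\in G_j(K)$.
For $i<j$ and $\alpha\in\CH^*(F_{i,j})$, the class $D_\alpha\varphi$ is the
push-forward of $\alpha\,e(\KK_{i,j})\cap[\Gr(i,W)]$. This is zero because $j$
is essential. So $\varphi$ is primitive, and $\Gamma\varphi=\kappa\varphi$.
Taking degrees on $G_j$, we find
$$\kappa=\int_Yh^\epsilon\,e(\KK),$$
where
$$Y:=\{(U,W')\in G_{j+m}\times G_j\ :\ W\subset U\supset W'\},\qquad
\KK:=\ker\big(S(U^\vee)\to S(W'^\vee)\big).$$
This is a Chern number on a tower of Grassmann bundles, so we may compute it
over~$\C$.

\smallskip\noindent\emph{Step 4: localization.}
Write $V=W\oplus E$, and let $\C^*$ act with weight $0$ on $W$ and weight $1$
on~$E$. Every $U$ containing $W$ is of the form $W\oplus Q$ with $Q\in\Gr(m,E)$.
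The components of the fixed locus in $Y$ are
$$Y_i=\{(W\oplus Q,\ W_0\oplus Q_0)\ :\ W_0\in\Gr(i,W),\ Q_0\subset Q,\
\dim Q_0=j-i\}.$$
On $Y_i$, the weight-zero part of $\KK$ is the pull-back from $\Gr(i,W)$ of
$\ker(S(W^\vee)\to S(W_0^\vee))$. For $i<j$ its top Chern class is zero, and so
the equivariant Euler class of $\KK$ vanishes on $Y_i$.

Hence only $Y_j=\Gr(m,E)$ contributes to the Atiyah--Bott formula \cite{AB}. Its
normal bundle is $\Hom(W,Q)=Q^{\oplus j}$. By \eqref{E:T}, the restriction of
$\KK$ to $Y_j$ is $(Q^\vee)^{\oplus j}\oplus T(Q^\vee)$. The equivariant Euler
classes of $Q^{\oplus j}$ and $(Q^\vee)^{\oplus j}$ differ by the sign
$(-1)^{jm}$, so the denominator cancels. What remains is an equivariant class of
degree $\dim Y_j$, whose integral is the ordinary one. Therefore
$$\kappa=(-1)^{jm}\int_{\Gr(m,E)}h^\epsilon\,e(T(Q^\vee)),$$
which is non-zero by Lemma~\ref{L:Euler}.\qed

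\subsection{Proof of Theorems~\ref{T:Fano} and~\ref{T:rows}}
We first turn \eqref{E:star} into a single inequality.

\begin{lem}\label{L:range}
Let $1\leq j\leq M<N$, and assume that $N>c(M)$. Then every primitive cycle on
$Z_j(f)$ of dimension less than $j(M+1-j)$ is zero.
\end{lem}

\begin{proof}
By Theorem~\ref{T:prim}(i), we may assume that $s(j)>0$. Put $m:=M+1-j$. By
Lemma~\ref{L:growth}, we have $c(b)\leq c(M)-2(M-b)$ for $j\leq b\leq M$. For
$1\leq i\leq m$, this gives
$$s(j+i)-s(j)=\sum_{b=j}^{j+i-1}c(b)\leq i\big(c(M)+1-2m+i\big)\leq i(N-2m+i).$$
So Theorem~\ref{T:prim}(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rows}]
(i) We check the hypothesis of Proposition~\ref{P:reduction}. If $j<\rho$, then
$j$ is not essential. If $\rho\leq j\leq k$, then
$j(M+1-k)\geq\rho(\lfloor l/\rho\rfloor+1)>l$. Thus $l+j(k-j)<j(M+1-j)$, and
Lemma~\ref{L:range} applies.

(ii) Let $i\leq m$ with $s(i)>0$. By Lemma~\ref{L:growth},
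$$s(i)\leq i(c(i)-i+1)\leq i\big(c(m)-2(m-i)-i+1\big)\leq i(N-2m+i).$$
By Lemma~\ref{L:Euler}, the class $e(S(U^\vee))$ is non-zero on $G_m$. This
holds over $\C$, hence over $K$. So every section of $S(U^\vee)$ has a zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Fano}]
Put $m:=k+l$. We again use Proposition~\ref{P:reduction}. By \eqref{E:iota}, we
have $c(m-1)\leq\iota(m)<N$. For $2\leq j\leq k$ we have $l+j(k-j)<j(m-j)$, so
Lemma~\ref{L:range} applies with $M=m-1$.

Let now $j=1$. We may assume that $s(1)>0$, as otherwise $1$ is not essential.
Let $S_0$ be the sum of the symmetric powers occurring in $S$, with functions
$s_0,c_0,\iota_0$, and let $f_0$ be the corresponding component of $f$. The
other summands vanish on lines. So $Z_1(f)=Z_1(f_0)$, with the same primitive
cycles, and we may apply Theorem~\ref{T:prim} to $S_0$. For $\Sym^d$, both
$c(b)$ and $\iota(b)$ are equal to $\binom{d+b-1}{d-1}$. Using \eqref{E:iota}
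and Lemma~\ref{L:growth} for $S$, we get
$$c_0(b)=\iota_0(b)\leq\iota(b)\leq\iota(m)-2(m-b)\qquad(1\leq b\leq m).$$
Summing over $1\leq b\leq i$ yields $s_0(1+i)-s_0(1)\leq i(N-2m+i)$ for
$1\leq i\leq m$. Moreover $N>\iota_0(m)\geq m+1$. By Theorem~\ref{T:prim}(ii),
primitive cycles on $Z_1(f)$ of dimension at most $m-1=l+(k-1)$ vanish. This
proves injectivity.

Finally, suppose that $Z_{k+l}(f)$ has a closed point, with residue field $K'$.
It gives a subspace $U_0\subset V_{K'}$ of dimension $k+l$ with
$\Gr(k,U_0)\subset Z_k(f)_{K'}$. Every $l$-dimensional Schubert class of
$\Gr(k,V_{K'})$ is represented in $\Gr(k,U_0)$, because a partition of $l$ has
parts at most $l$. Pushing forward from $K'$ to $K$ multiplies the Schubert
classes by $[K':K]$. This proves surjectivity.
\end{proof}

\subsection{The smooth case}

\begin{proof}[Proof of Corollary~\ref{C:smooth}]
Since $c$ and $\iota$ are non-decreasing and $c(k)\leq\iota(k+1)$, Theorems
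\ref{T:Fano} and~\ref{T:rows} show that $\CH_i(Z)\to\CH_i(G_k)$ is injective for
all $i\leq l$. In particular $Z$ is connected, and its cycle class map is
injective in dimensions at most $l$. Under this last hypothesis, Paranjape
\cite{Par} and Laterveer \cite{Lat1} (see \cite[Theorem~10.29]{VoiBook}) give a
decomposition
$$\Delta_Z=\Gamma_0+\cdots+\Gamma_l+\Gamma'\quad\text{in }\CH^*(Z\times Z).$$
Here $\Gamma_i$ is a linear combination of products $A\times A'$ with
$\operatorname{codim}A=\dim A'=i$, and $\Gamma'$ is supported on $Z'\times Z$
for a closed subset $Z'$ of codimension at least $l+1$. Let it act from the
second factor to the first. In cohomology, we obtain the assertion on supports,
which implies the one on Hodge numbers.

For $i\leq l$, only $\Gamma_i$ acts non-trivially on $\CH^i(Z)$. So a class in
$\CH^i(Z)$ is determined by its intersection numbers with $i$-cycles, and the
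second map in
$$\CH^i(G_k)\longrightarrow\CH^i(Z)\longrightarrow\CH_i(Z)^\vee$$
is injective. If $Z_{k+l}(f)$ is not empty, then $\CH_i(Z)\simeq\CH_i(G_k)$ by
the last paragraph of the previous proof. The composite is then bijective, hence
so are both maps.
\end{proof}

\begin{ex}[A case where Theorem~\ref{T:prim} is optimal]
Take $S=\bigwedge^3$, $N=10$ and $k=3$. The integers $1$ and $2$ are not
essential. For $j=m=3$, the inequalities \eqref{E:star} read $3\leq5$,
$9\leq12$ and $19\leq21$. By Proposition~\ref{P:reduction}, the group $\CH_l$ of
every hyperplane section of $\Gr(3,10)$, singular or not, injects into that of
$\Gr(3,10)$ for $l\leq8$. A general hyperplane section over $\C$ has
$h^{11,9}=1$ by \cite{DV}. So, by the argument of Corollary~\ref{C:smooth},
injectivity fails for $l=9$.
\end{ex}

\end{document}
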